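\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{lem}{{\sc Lemma}}[section]

\title{Signed moments of eigenfunctions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $L^2$-normalized eigenfunction $\phi$ of eigenvalue $\lambda^2$ on a closed surface we prove that $|\int\phi|\phi|^{p-1}|\le C\lambda^{\max(0,\,p/2-2)}$. The exponent is sharp for every $p>1$, and for $2<p<6$ it is smaller than the one given by $L^p$ bounds. We also show that the $L^p$ symmetry proposed by Jakobson and Nadirashvili fails on the round sphere for all $p>4$, where $p\ge6$ was known, and that curvature does not force the local decay of any odd moment beyond the third.
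\end{abstract}

\maketitle

Throughout, $(M,g)$ is a closed connected $C^\infty$ surface with Gauss curvature $K$ and area $|M|$, and $\phi$ is a real solution of
$$\Delta\phi=-\lambda^2\phi,\qquad \|\phi\|_2=1,\qquad\lambda\ge1 .$$
Write $\phi_\pm=\max(\pm\phi,0)$. The imbalance between these two parts is measured by the signed moments
$$S_p(\phi)=\int_M\phi|\phi|^{p-1}\,dV=\|\phi_+\|_p^p-\|\phi_-\|_p^p .$$
Our main result determines how large they can be.

\begin{maintheo}\label{MAIN}
For $1\le p<\infty$ there is a constant $C=C(M,g,p)$ such that
$$|S_p(\phi)|\le C\|\phi\|_1^{\frac{4-p}3}\quad(1\le p\le4),\qquad
|S_p(\phi)|\le C\|\phi\|_\infty^{p-4}\quad(p\ge4).$$
In particular $|S_p(\phi)|\le C\lambda^{\max(0,\,\frac p2-2)}$. For every $p>1$ there is a surface on which this power of $\lambda$ is attained.
\end{maintheo}

H\"older's inequality would give the same bounds for $\int|\phi|^p$ if $\|\phi\|_4$ were bounded. That is so on flat two-tori, by Zygmund's theorem \cite{Zy}, but on the sphere $\int\phi^4$ can have size $\lambda^{1/2}$. Theorem \ref{MAIN} says that the excess is always shared evenly between the two signs. Examples are given in \S\ref{EXAMPLES}, and in \S\ref{OPEN} we say what we have not been able to prove.

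We recall the earlier work. Jakobson and Nadirashvili \cite{JN} proved that the ratio $\|\phi_+\|_p/\|\phi_-\|_p$ is bounded above and below, and asked whether it tends to $1$. The answer is positive on the square two-torus \cite{MT} and negative on flat tori of dimension at least three \cite{BEVW}. Beiner and Verreault \cite{BV} showed that it is negative on $S^2$ when $p\ge6$. For the size of $S_p$ on a general surface one has Sogge's estimates \cite{So1},
\begin{equation}\label{SOGGE}
\int_M|\phi|^p\,dV\le C\lambda^{\frac{p-2}4}\quad(2\le p\le6),\qquad
\int_M|\phi|^p\,dV\le C\lambda^{\frac p2-2}\quad(p\ge6).
\end{equation}
The only cancellation we know of that has been proved for all eigenfunctions of a general class of surfaces is at $p=3$. Wang and Zhang \cite{WZ} recently showed that $S_3(\phi)\to0$ if $K\ne0$ almost everywhere, with the rate $\lambda^{-1/6}$ if $K$ has no zeros. The arithmetic case goes back to Watson \cite{Wa}; see also \cite{Hu}. Theorem \ref{MAIN} improves on \eqref{SOGGE} for all $2<p<6$, with no assumption on $g$. For instance, the bounds $\lambda^{1/2}$ and $\lambda^{3/4}$ at $p=4$ and $p=5$ become
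$$\Big|\int_M\phi^3|\phi|\,dV\Big|\le C,\qquad \Big|\int_M\phi^5\,dV\Big|\le C\lambda^{1/2}.$$

The proof rests on the function
$$q=\phi^2+\lambda^{-2}|\nabla\phi|^2,$$
which is constant for a single plane wave. Although $q$ need not be bounded in $L^2$, its rescaled derivatives are.

\begin{mainprop}\label{ENERGY}
For every $k\ge1$ we have $\|\nabla^kq\|_2\le C_k\lambda^k$. If $K\ge0$, then
\begin{equation}\label{SHARP}
\int_M|\nabla q|^2\,dV\le\frac{2\lambda^2}{|M|}.
\end{equation}
\end{mainprop}

The second ingredient is that, up to a divergence, $\phi|\phi|^{p-1}$ is of \emph{second} order in the derivatives of $q$. Let $\{x_i\}$ be a maximal $(2\lambda)^{-1}$-separated subset of $M$, let $rB_i$ be the ball of radius $r/\lambda$ about $x_i$, and put
$$A_i=\sup_{3B_i}\sqrt q,\qquad N_i=\lambda^{-1}A_i^2+\sum_{k=1}^4\lambda^{-k}\sup_{3B_i}|\nabla^kq| .$$
By unique continuation, $A_i>0$.

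\begin{mainprop}\label{SECOND}
For $1\le p<\infty$ and large $\lambda$,
$$|S_p(\phi)|\le C\lambda^{-2}\sum_iA_i^p\,\min\big(1,N_i/A_i^2\big)^2 .$$
\end{mainprop}

The upper bounds of Theorem \ref{MAIN} follow from these two propositions and H\"older's inequality.

\subsection{The ratio of the two parts}

For $2\le p\le4$, a sequence of eigenfunctions that concentrates cannot violate $L^p$ symmetry.

\begin{maincor}\label{RATIO}
Let $2\le p\le4$. On any closed surface, $\|\phi_+\|_p/\|\phi_-\|_p\to1$ along every sequence of eigenfunctions for which $\|\phi\|_1\to0$ or $\|\phi\|_p\to\infty$.
\end{maincor}

The exponent $4$ cannot be raised.

\begin{maintheo}\label{ZONAL}
Let $Z_k$ be the $L^2$-normalized zonal harmonic of even degree $k$ on $S^2$, positive at the poles. For every $p\in(4,\infty)$, as $k\to\infty$,
$$k^{2-\frac p2}S_p(Z_k)\to c_p>0,\qquad \frac{\|(Z_k)_+\|_p}{\|(Z_k)_-\|_p}\to c_p'>1 .$$
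\end{maintheo}

\subsection{Other moments on curved surfaces}

The theorem of Wang and Zhang is local: it holds for solutions of $\Delta u+\lambda^2u=0$ on an open set, integrated against a test function. It is natural to ask whether curvature does the same for the other signed moments, at least for uniformly bounded solutions. It does not.

\begin{maintheo}\label{LOCAL}
There are real analytic metrics on a disc $D$, one with $K>0$ and one with $K<0$, each having the following property. For every $p\ge0$ other than $1$ and $3$, there is a uniformly bounded family of real solutions of $\Delta u_\lambda+\lambda^2u_\lambda=0$ on $D$ such that
$$\lim_{\lambda\to\infty}\int_D\psi\,|u_\lambda|^p\sgn u_\lambda\,dV$$
exists and is nonzero, for every $\psi\in C_c^\infty(D)$ with $\psi\ge0$, $\psi\not\equiv0$.
\end{maintheo}

The case $p=0$ compares the areas of the two sign sets. At $p=1$ the limit is zero by the equation, and at $p=3$ it is zero by \cite{WZ}.

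We close this introduction by indicating where the tools come from. The function $q$ is Payne's $P$-function, and the pointwise identities for it in \S\ref{PROOF} are classical \cite{Sp}. Dong \cite{D} studied nodal sets by means of the similar function $|\nabla\phi|^2+\lambda^2\phi^2/2$. Proposition \ref{ENERGY} is a relative of Zygmund's inequality and of the bilinear $L^2$ estimate for transversal waves \cite{Ho2}, but our proof uses integration by parts in place of oscillatory integrals. The resonances behind Theorem \ref{LOCAL} are of the kind studied in nonlinear geometric optics \cite{JMR}.

\section{Proof of Proposition \ref{ENERGY}}\label{PROOF}

We quote three facts about eigenfunctions on a closed surface.

\smallskip
\noindent(a) $\|\phi\|_\infty\le C\lambda^{1/2}$; see \cite{Ho1}. By interior elliptic estimates on balls of radius $1/\lambda$, it follows that $\|q\|_\infty\le C\lambda$.

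\smallskip
\noindent(b) $\int_{B(x,r)}\phi^2\,dV\le Cr$ for all $x$ and $r$. For $r\ge1/\lambda$ this is in \cite{So2}, and for smaller $r$ it follows from (a).

\smallskip
\noindent(c) There is a $C_0$ such that $|\int\phi^2\psi\,dV|\le C_N\mu^{-N}$ for every $N$, whenever $\psi$ is a normalized eigenfunction with eigenvalue $\mu^2$ and $\mu\ge C_0\lambda$; see \cite[Lemma 2.6]{BGT}.

\smallskip
Put $v=\lambda^{-2}|\nabla\phi|^2$ and $H=\nabla^2\phi$, so that $q=\phi^2+v$ and $\tr H=-\lambda^2\phi$. We identify symmetric tensors with endomorphisms.

\begin{lem}\label{IDENTITY}
We have
$$\int_M|\nabla q|^2\,dV=2\lambda^2\int_M(\phi^4-v^2)\,dV-\int_MKv^2\,dV .$$
\end{lem}

\begin{proof}
Direct differentiation and Bochner's formula give
\begin{equation}\label{QID}
\nabla q=2\lambda^{-2}(H-\tr H)\nabla\phi,\qquad \Delta q=-4\lambda^{-2}\det H+2Kv .
\end{equation}
Also $\nabla v=2\lambda^{-2}H\nabla\phi$, and $H(H-\tr H)=-\det H$ by the Cayley--Hamilton theorem. Hence $\nabla v\cdot\nabla q=-4\lambda^{-2}v\det H$, and so
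$$v\Delta q=\nabla v\cdot\nabla q+2Kv^2 .$$
Integrating, we find $\int\nabla v\cdot\nabla q=-\int Kv^2$. Since $\Delta\phi^2=2\lambda^2(v-\phi^2)$, we also have
$$\int\nabla\phi^2\cdot\nabla q=-\int q\,\Delta\phi^2=2\lambda^2\int(\phi^4-v^2).$$
The lemma is the sum of these two equalities.
\end{proof}

\begin{lem}\label{SQUARE}
Let $\Delta h=\phi^2-|M|^{-1}$. Then
$$\int_M(\phi^4-v^2)\,dV\le\frac1{|M|}-2\int_MK|\nabla h|^2\,dV .$$
\end{lem}

\begin{proof}
The tensors $T=\lambda^{-2}d\phi\otimes d\phi-\frac12vg$ and $U=\nabla^2h-\frac12(\Delta h)g$ are trace free. We have $|T|^2=\frac12v^2$ and $\dv T=-\frac12d(\phi^2)$, so
$$\int\langle T,U\rangle=\frac12\int\nabla\phi^2\cdot\nabla h=-\frac12\int(\Delta h)^2 .$$
By Bochner's formula, $\int|U|^2=\frac12\int(\Delta h)^2-\int K|\nabla h|^2$. Therefore
$$0\le\int|T+U|^2=\frac12\int v^2-\frac12\int(\Delta h)^2-\int K|\nabla h|^2 .$$
Finally, $\int(\Delta h)^2=\int\phi^4-|M|^{-1}$.
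\end{proof}

\begin{proof}[Proof of Proposition \ref{ENERGY}]
When $K\ge0$ the two lemmas give \eqref{SHARP} at once. In general, (a) gives $\int v^2\le\|v\|_\infty\le C\lambda$. The Green function of $M$ is $O(1+|\log d(x,y)|)$, so by (b), summed over dyadic annuli,
$$\int|\nabla h|^2\le C\sup_x\int\big(1+|\log d(x,y)|\big)\phi(y)^2\,dV(y)\le C .$$
Thus $\|\nabla q\|_2\le C\lambda$.

For the higher derivatives, note that $q=2\phi^2+\frac12\lambda^{-2}\Delta\phi^2$. By (c) and Weyl's law, the part of $q$ with frequencies above $C_0\lambda$ is $O(1)$ in every Sobolev space. Hence, for $k\ge1$,
$$\|(-\Delta)^{k/2}q\|_2\le(C_0\lambda)^{k-1}\|\nabla q\|_2+O(1)\le C_k\lambda^k .$$
Elliptic regularity, applied to $q$ minus its mean, finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{SECOND}}

In this subsection we use the metric $\lambda^2g$, and write $u$ for $\phi$. Then $\Delta u=-u$, $v=|\nabla u|^2$, $H=\nabla^2u$, the balls $B_i$ have radius one, and the curvature is $O(\lambda^{-2})$ together with its derivatives. The balls $4B_i$ have bounded overlap. With $F(t)=t|t|^{p-1}$ and $\eta_i=N_i/A_i^2$, we must prove
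\begin{equation}\label{GOAL}
\Big|\int F(u)\Big|\le C\sum_iA_i^p\min(1,\eta_i)^2 .
\end{equation}

Call $B_i$ \emph{good} if $\eta_i<\delta$, where $\delta>0$ is a small constant, and \emph{bad} otherwise. We first work on $2B_i$ for a good ball. We divide $u$ by $A_i$, so that $A_i=1$, and write $\eta=\eta_i$. Then $q=1+O(\eta)$ on $3B_i$, and interior estimates bound each derivative of $u$ on $2B_i$. We write $O_k(\eta)$ for a tensor whose $C^k(2B_i)$ norm is at most $C\eta$. Since $\eta\ge\lambda^{-1}$, curvature terms are $O_k(\eta^2)$ for every $k$.

The next lemma finds the direction $e$ in which $u$ oscillates.

\begin{lem}\label{FRAME}
On $2B_i$ the tensor $E=du\otimes du+H^2$ has distinct eigenvalues. Let $e,f$ be smooth unit eigenvectors for the larger and the smaller one, and let $\omega=H(f,f)$. Then $\omega=O_2(\eta)$, and
\begin{equation}\label{OMEGA}
\nabla q\cdot\nabla u=-2v\omega+O(\eta^2),\qquad(\Delta+1)\omega=O(\eta^2).
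\end{equation}
\end{lem}

\begin{proof}
Let $B=H-\tr H=H+u$. By \eqref{QID}, both $B\nabla u$ and $BH=-\det H$ are $O_2(\eta)$. Consequently $BE=O_2(\eta)$, and
$$\tr E=q-2\det H=1+O(\eta),\qquad \det E=(\det H)^2+|B\nabla u|^2=O(\eta^2).$$
So the eigenvalues of $E$ are $1+O(\eta)$ and $O(\eta^2)$, and $e,f$ have bounded derivatives. Write $u_e=du(e)$ and $u_f=du(f)$. Since $u_f^2\le E(f,f)=O(\eta^2)$, we have $u^2+u_e^2\ge\frac12$.

Applying $BE$ to $e$ gives $Be=O_2(\eta)$. As $B(e,e)=-\omega$ and $B(e,f)=H(e,f)$, this means that
$$\omega=O_2(\eta),\qquad Hf=O_2(\eta),\qquad He=-ue+O_2(\eta).$$
The relation $E(e,f)=0$ now gives $u_eu_f=O_2(\eta)$, and the $f$-component of $B\nabla u$ gives $uu_f=O_2(\eta)$. Hence $u_f=O_2(\eta)$. The first formula in \eqref{OMEGA} follows, because
$$\tfrac12\nabla q\cdot\nabla u=B(\nabla u,\nabla u)=-u_e^2\omega+O(\eta^2).$$

Next write $\nabla_Xf=\alpha(X)e$ and $R(X,Y,Z)=(\nabla_XH)(Y,Z)$. The tensor $R$ is symmetric up to curvature terms. Differentiating $u_f$ and $Hf$, we get
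\begin{equation}\label{THIRD}
u_e\,\alpha=O_1(\eta),\qquad R(X,f,Z)=u\,\alpha(X)\langle e,Z\rangle+O_1(\eta).
\end{equation}
In particular $R(e,f,f)$ and $R(f,f,f)$ are $O_1(\eta)$. Modulo $O_1(\eta)$, therefore,
\begin{align*}
u\,\alpha(f)&\equiv R(f,f,e)\equiv R(e,f,f)\equiv0,\\
u\,\alpha(e)&\equiv R(f,e,e)=-u_f-R(f,f,f)\equiv0,
\end{align*}
where the equality comes from differentiating $\tr H=-u$. Since $u^2+u_e^2\ge\frac12$, we conclude that $\alpha=O_1(\eta)$. Then \eqref{THIRD} gives $R(\cdot,f,\cdot)=O(\eta)$.

Finally, summing over an orthonormal frame $X_k$,
$$\Delta\omega=(\Delta H)(f,f)+2H(f,\Delta f)+\sum_k\big(4R(X_k,f,\nabla_kf)+2H(\nabla_kf,\nabla_kf)\big).$$
The first term is $-\omega$ up to curvature terms, and each of the others contains two factors that are $O(\eta)$.
\end{proof}

We now integrate by parts twice. The oddness of $F$ is what makes both steps possible.

\begin{lem}\label{DIV}
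On the union of the doubled good balls there is a $C^1$ vector field $X$ such that, on each of them,
$$|X|\le Cq^{p/2},\qquad |F(u)-\dv X|\le CA_i^p\eta_i^2 .$$
\end{lem}

\begin{proof}
Define $\gamma$ on $[-1,1]$ by
$$\gamma(\cos s)\sin s=-\int_0^sF(\cos\sigma)\,d\sigma,\qquad 0<s<\pi .$$
Since $F$ is odd, the integral vanishes at $s=\pi$. The function $\gamma$ is even, of class $C^1$, and smooth near $\pm1$, and it satisfies $(1-t^2)\gamma'-t\gamma=F(t)$. Put $t=u/\sqrt q$ and $G(u,q)=q^{(p-1)/2}\gamma(t)$. Using $v=q(1-t^2)$, we compute
$$\dv(G\nabla u)=F(u)+G_q\,\nabla q\cdot\nabla u .$$
By \eqref{OMEGA}, with $A_i=1$ as before,
\begin{equation}\label{FIRSTSTEP}
F(u)=\dv(G\nabla u)+q^{\frac{p-1}2}\mu(t)\,\omega+O(\eta^2),
\end{equation}
where $\mu(t)=(1-t^2)\big((p-1)\gamma-t\gamma'\big)$.

Because $\mu$ is even, $\mu(\cos s)$ has period $\pi$. So the equation $y''+y=\mu(\cos s)$ has a unique solution of period $\pi$. This solution is even, of class $C^2$, and smooth near $\pi\Z$. It can thus be written as $y=b(\cos s)$, where $b\in C^2[-1,1]$ and
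$$(1-t^2)b''-tb'+b=\mu .$$
Let $\beta=q^{(p-1)/2}b(t)$. Since $\nabla q$ and $\Delta q$ are $O(\eta)$,
$$(\Delta+1)\beta=q^{\frac{p-1}2}\mu(t)+O(\eta).$$
Multiplying by $\omega=O(\eta)$ and using the second formula in \eqref{OMEGA}, we obtain
$$q^{\frac{p-1}2}\mu(t)\,\omega=\dv(\omega\nabla\beta-\beta\nabla\omega)+O(\eta^2).$$
In view of \eqref{FIRSTSTEP}, we may take $X=G\nabla u+\omega\nabla\beta-\beta\nabla\omega$. This field does not depend on the sign of $f$ or on the index $i$. It is multiplied by $a^p$ when $u$ is multiplied by $a>0$, which removes the normalization $A_i=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SECOND}]
Take a partition of unity $\{\chi_i\}$ subordinate to $\{B_i\}$ with bounded gradients. Let $\chi$ be the sum of the $\chi_i$ over the good balls. Then
$$\int F(u)=\int(1-\chi)F(u)-\int X\cdot\nabla\chi+\int\chi\,\big(F(u)-\dv X\big).$$
Both $1-\chi$ and $\nabla\chi$ are bounded and supported in the bad balls, so the first two terms are at most $C\sum_{\rm bad}A_i^p$. The third is at most $C\sum_{\rm good}A_i^p\eta_i^2$. This proves \eqref{GOAL}.
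\end{proof}

\subsection{Upper bounds on $S_p(\phi)$}

We return to the metric $g$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{MAIN}]
We may assume that $\lambda$ is large. Indeed, for bounded $\lambda$ the norms $\|\phi\|_1$ and $\|\phi\|_\infty$ are both comparable to $1$, by (a) and $1\le\|\phi\|_1\|\phi\|_\infty$.

Interior estimates on the balls $4B_i$ give
$$\max_iA_i\le C\|\phi\|_\infty,\qquad \sum_iA_i\le C\lambda^2\|\phi\|_1,\qquad\sum_iA_i^2\le C\lambda^2 .$$
In particular $\lambda^{-2}\sum A_i^4\le C\lambda$. By Sobolev's inequality on the same balls and Proposition \ref{ENERGY},
$$\sum_iN_i^2\le C\lambda+C\lambda^2\sum_{k=1}^6\lambda^{-2k}\|\nabla^kq\|_2^2\le C\lambda^2 .$$
For $p\ge4$, Proposition \ref{SECOND} now yields
$$|S_p(\phi)|\le C\lambda^{-2}\sum_iA_i^{p-4}N_i^2\le C\|\phi\|_\infty^{p-4}.$$
For $1\le p\le4$, let $\theta=(p-1)/3$. Since $\min(1,t)^2\le t^{2\theta}$ and $p-4\theta=1-\theta$,
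$$|S_p(\phi)|\le C\lambda^{-2}\sum_iA_i^{1-\theta}N_i^{2\theta}\le C\|\phi\|_1^{1-\theta}.$$
The bound in terms of $\lambda$ follows from (a) and $\|\phi\|_1\le|M|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RATIO}]
We must show that $S_p(\phi)/\|\phi\|_p^p\to0$. The numerator is bounded, which settles the case $\|\phi\|_p\to\infty$. Suppose that $\|\phi\|_1\to0$. If $p<4$, the numerator tends to zero, while the denominator is bounded below because $p\ge2$. If $p=4$, then $\|\phi\|_4\to\infty$, since $1\le\|\phi\|_1^{1/3}\|\phi\|_4^{2/3}$.
\end{proof}

\section{Examples}\label{EXAMPLES}

Two of the examples use the following computation. Here $F(t)=|t|^p\sgn t$ with $p\ge0$.

\begin{lem}\label{TAYLOR}
Let $l\in\{1,2\}$ and $d=l+1$. For $b\in\R^d$, let $I(b)$ be the mean of
$$F\big(\cos s_0+b_1\cos s_1+\dots+b_d\cos s_d\big)$$
over the torus $\T_l=\{s\in(\R/2\pi\Z)^{d+1}:ls_0+s_1+\dots+s_d=0\}$. Then
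$$I(b)=\frac{2^{1-p}\,\Gamma(p+1)}{\Gamma(\frac{p+1}2)\,\Gamma(\frac{p+1}2-l)}\;b_1\cdots b_d+O(|b|^{d+1}).$$
The coefficient vanishes exactly when $p=1$, or when $l=2$ and $p=3$.
\end{lem}

\begin{proof}
Use $s_0,\dots,s_{d-1}$ as coordinates on $\T_l$. For small $b$, the argument of $F$ has nonzero $s_0$-derivative on its zero set. Hence $I$ is smooth near $0$, and we may differentiate in the sense of distributions. The coefficient of $b^\alpha$ is $1/\alpha!$ times the mean of
$$F^{(|\alpha|)}(\cos s_0)\prod_{j\ge1}(\cos s_j)^{\alpha_j}.$$
Only the frequencies $k(l,1,\dots,1)$, $k\in\Z$, contribute to this mean. The term $k=0$ requires all $\alpha_j$ to be even, and then it vanishes because $F^{(|\alpha|)}$ is odd. A term with $k\ne0$ requires all $\alpha_j\ge1$. So the only monomial of degree at most $d$ is $b_1\cdots b_d$, with coefficient
$$\frac{2^{1-d}}{2\pi}\int_0^{2\pi}F^{(d)}(\cos s)\cos ls\,ds .$$
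For $p>d$ this is a standard beta integral, with the stated value. Both sides are analytic in $p$ for $\operatorname{Re}p>-1$, so the formula holds for all $p\ge0$.
\end{proof}

\noindent{\bf (i) Flat tori}
\medskip

Let $\xi_0,\xi_1,\xi_2\in\R^2$ be unit vectors with sum zero, and let $M$ be the quotient of $\R^2$ by the lattice on which all $\xi_j\cdot x$ lie in $2\pi\Z$. For $k=1,2,\dots$, the function
$$\cos(k\xi_0\cdot x)+\epsilon\cos(k\xi_1\cdot x)+\epsilon\cos(k\xi_2\cdot x)$$
has eigenvalue $k^2$, and its three phases are uniformly distributed on $\T_1$. Given $p>1$, take $\epsilon>0$ small. By Lemma \ref{TAYLOR}, the normalized eigenfunctions have a nonzero value of $S_p$ that does not depend on $k$. So the exponent $0$ in Theorem \ref{MAIN} is sharp for $1<p\le4$.

The constant in \eqref{SHARP} is also sharp. On $(\R/2\pi\Z)^2$ the function $\cos x+\cos y$ has mean square $1$, and $q=2+2\cos x\cos y$, so that $|\nabla q|^2$ has mean $2$.

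\bigskip
\noindent{\bf (ii) Zonal harmonics}
\medskip

We prove Theorem \ref{ZONAL}, which also gives the sharpness of Theorem \ref{MAIN} for $p>4$. We have $Z_k=(\frac{2k+1}{4\pi})^{1/2}P_k(\cos\theta)$, and for even $k$ this is symmetric about the equator. By \cite[Theorems 8.1.1 and 7.3.3]{Sz},
$$P_k(\cos(r/k))\to J_0(r),\qquad |P_k(\cos(r/k))|\le\min(1,r^{-1/2})\quad(0<r\le k\pi/2).$$
For $p>4$, dominated convergence gives
$$k^{2-\frac p2}\|(Z_k)_\pm\|_p^p\to4\pi(2\pi)^{-p/2}\int_0^\infty(J_0)_\pm^p\,r\,dr .$$
Let $j_0=0$, let $j_1<j_2<\cdots$ be the positive zeros of $J_0$, and put $I_n=\int_{j_n}^{j_{n+1}}|J_0|^pr\,dr$. We need $\sum(-1)^nI_n>0$. It is enough to prove that $I_0>I_1$ and that $I_{n-1}\ge I_n$ for $n\ge2$.

On $[0,2]$ we have $J_0\ge1-r^2/4$, so $I_0\ge2/(p+1)$. From $j_1>2.4$, $j_2<5.6$ and $\min J_0>-0.41$ we get $I_1\le12.8\,(0.41)^p$. The function $12.8\,(p+1)(0.41)^p$ is less than $2$ at $p=4$ and decreases for $p\ge4$. Thus $I_0>I_1$.

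For the other inequalities we use the reflection form of Sturm's comparison theorem, as in \cite{Ma}. Set $t=r^{2/3}$, $t_n=j_n^{2/3}$ and $w(t)=t^{1/2}J_0(t^{3/2})$. Then
$$w''+Qw=0,\quad Q=\frac{9t}4+\frac1{4t^2},\qquad I_n=\frac32\int_{t_n}^{t_{n+1}}|w|^p\,t^{2-p/2}\,dt .$$
The function $Q$ increases for $t^3>2/9$, hence for $t\ge t_1$. Let $n\ge2$. The functions $|w(t_n+\tau)|$ and $|w(t_n-\tau)|$ have the same Cauchy data at $\tau=0^+$, and the first solves the equation with the larger coefficient. Hence $t_{n+1}-t_n\le t_n-t_{n-1}$, and
$$|w(t_n+\tau)|\le|w(t_n-\tau)|\qquad(0\le\tau\le t_{n+1}-t_n).$$
Since $t^{2-p/2}$ is decreasing, $I_n\le I_{n-1}$. This proves Theorem \ref{ZONAL}. \qed

\bigskip
\noindent{\bf (iii) Four resonant waves on a curved disc}
\medskip

We prove Theorem \ref{LOCAL}. Let $m=(m_0,\dots,m_3)=(2,1,1,1)$. In this example $z=(x,y)$, and $\nabla$ and $\Delta_0$ are Euclidean.

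\begin{lem}\label{WEB}
For $\kappa=\pm1$ there are real analytic functions $\rho>0$ and $\Theta_0,\dots,\Theta_3$ near $0\in\R^2$ such that the gradients $\nabla\Theta_j$ are pairwise independent,
$$|\nabla\Theta_j|^2=\rho,\qquad\sum m_j\Theta_j=0,$$
and the metric $\rho|dz|^2$ has curvature $\kappa$ at the origin.
\end{lem}

\begin{proof}
There are pairwise independent unit vectors $\xi_j=(c_j,d_j)$ with $\sum m_j\xi_j=0$. Indeed, take $\xi_1$ close but not equal to $-\xi_0$, and solve for $\xi_2,\xi_3$, which then make angles close to $\pm2\pi/3$ with $\xi_0$. After a generic rotation, all $c_j\ne0$ and $\sum m_j/c_j\ne0$; the sum is a meromorphic function of the angle that has poles, so it does not vanish identically.

Let $\varrho=-\kappa|z|^2/2$, and choose homogeneous cubics $\sigma_j$ with $2\xi_j\cdot\nabla\sigma_j=\varrho$. We may add to $\sigma_j$ any multiple of $(\xi_j^\perp\cdot z)^3$. These four cubes form a basis of the binary cubics, so we can arrange that $\sum m_j\sigma_j=0$. The functions $\tilde\Theta_j=\xi_j\cdot z+\sigma_j$ satisfy
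$$\sum m_j\tilde\Theta_j=0,\qquad|\nabla\tilde\Theta_j|^2=1+\varrho+O(|z|^4).$$

Since $\sum m_j/c_j\neq0$, the equation $\sum m_j\sgn(c_j)(W-\zeta_j^2)^{1/2}=0$ defines an analytic function $W(\zeta_0,\dots,\zeta_3)$ near $(d_0,\dots,d_3)$, equal to $1$ at that point. By the Cauchy--Kovalevskaya theorem we can solve
$$\partial_x\Theta_j=\sgn(c_j)\big(W(\partial_y\Theta)-(\partial_y\Theta_j)^2\big)^{1/2},\qquad\Theta_j(0,y)=\tilde\Theta_j(0,y).$$
Put $\rho=W(\partial_y\Theta)$. Then $|\nabla\Theta_j|^2=\rho$. The sum $\sum m_j\Theta_j$ is independent of $x$ and vanishes at $x=0$, so it is zero.

The functions $\tilde\Theta_j$ solve the same system up to $O(|z|^4)$, with $W(\partial_y\tilde\Theta)=1+\varrho+O(|z|^4)$. The system determines Taylor coefficients recursively, so $\Theta_j-\tilde\Theta_j=O(|z|^4)$. Hence $\rho=1+\varrho+O(|z|^3)$, and $K(0)=-\frac12\Delta_0\log\rho(0)=\kappa$.
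\end{proof}

Fix small discs $D\Subset D'$ about the origin, with $\kappa K>0$ on $\overline{D'}$ and $2\rho+z\cdot\nabla\rho\ge1$ there. We must solve $Pu=0$, where $P=\Delta_0+\lambda^2\rho$.

If $D'$ is small enough, the transport equations for each phase $\Theta_j$ can be solved near $\overline{D'}$ with data on $x=0$, and the leading amplitude $a_j$ can be taken positive. Keeping three terms of the expansion, we get functions $e^{i\lambda\Theta_j}(a_j+O(\lambda^{-1}))$ which $P$ maps to $O(\lambda^{-2})$, uniformly on $D'$.

To correct them, let $f\in C_c^\infty(D')$ be real. Then
$$\int Pf\,(z\cdot\nabla f)\,dz=-\frac{\lambda^2}2\int(2\rho+z\cdot\nabla\rho)f^2\,dz .$$
Together with $\|\nabla f\|_2^2\le C\lambda^2\|f\|_2^2+\|Pf\|_2\|f\|_2$, this gives $\lambda\|f\|_2\le C\|Pf\|_2$. By duality, each error can be removed by a correction that is $O(\lambda^{-3})$ in $L^2(D')$. Interior regularity shows that the correction is $O(\lambda^{-1})$ in $H^2(D)$, hence in $L^\infty(D)$. Taking real parts, we obtain for any fixed $\epsilon>0$ exact solutions
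$$u_\lambda=a_0\cos\lambda\Theta_0+\epsilon\sum_{j=1}^3a_j\cos\lambda\Theta_j+O(\lambda^{-1})\quad\text{on }D .$$

We claim that $\sum n_j\Theta_j$, for $n\in\Z^4$, is constant only if $n\in\Z m$. Otherwise $n-n_3m$ gives a nontrivial linear relation among $d\Theta_0,d\Theta_1,d\Theta_2$. All three of its coefficients are nonzero, by pairwise independence. These forms have unit length for $\rho|dz|^2$, so the relation makes $\langle d\Theta_0,d\Theta_1\rangle$ constant. The metric then has constant coefficients in the coordinates $(\Theta_0,\Theta_1)$, contradicting $K\ne0$.

For $n\notin\Z m$, the analytic function $\sum n_j\Theta_j$ therefore has nonzero gradient almost everywhere. So $\exp(i\lambda\sum n_j\Theta_j)$ tends weakly to zero. It follows that the distribution of $(z,\lambda\Theta_0,\dots,\lambda\Theta_3)$ under $\psi\,dV$ converges to the product of $\psi\,dV$ with Haar measure on $\T_2$. The zero set of $a_0\cos s_0+\epsilon\sum a_j\cos s_j$ is null for this product measure, so even for $p=0$ we conclude that
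$$\int_D\psi F(u_\lambda)\,dV\to\int_D\psi\,a_0^p\,I\Big(\frac{\epsilon a_1}{a_0},\frac{\epsilon a_2}{a_0},\frac{\epsilon a_3}{a_0}\Big)\,dV .$$
Let $p\ne1,3$. By Lemma \ref{TAYLOR} with $l=2$, the last factor has a fixed strict sign on $D$ once $\epsilon$ is small. This proves Theorem \ref{LOCAL}. \qed

\section{Remaining questions}\label{OPEN}

We have not answered the question of Jakobson and Nadirashvili on $S^2$ for all $p$. The ratio equals $1$ at $p=1$, tends to $1$ at $p=3$ by \cite{WZ}, and need not tend to $1$ for $p>4$ by Theorem \ref{ZONAL}. The other exponents in $(1,4]$ remain open. For $2\le p\le4$, Corollary \ref{RATIO} shows that a counterexample must have a subsequence with $\|\phi\|_1$ bounded below and $\|\phi\|_p$ bounded above.

Theorem \ref{LOCAL} shows that the sign of the curvature cannot by itself exclude such a sequence locally. We do not know whether its solutions can be replaced by eigenfunctions of a fixed closed surface of nonvanishing curvature.

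For $p>4$, any improvement in the sup norm passes directly to $S_p$. For example, if $K\le0$, then B\'erard's estimate $\|\phi\|_\infty^2\le C\lambda/\log\lambda$ for large $\lambda$ (see \cite{Be}) gives $|S_p(\phi)|\le C(\lambda/\log\lambda)^{p/2-2}$. In negative curvature the random wave model predicts that $S_p(\phi)\to0$ for all $p$. Our method does not reach this, since Proposition \ref{ENERGY} is saturated as soon as waves in different directions cross.

\end{document}
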